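\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\mg}{mg}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\newcommand{\F}{\mathbb{F}_3}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\II}{\mathbf{I}}

\begin{document}
\title{On the sublattices of clone lattices over finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the complete lattices that can be completely embedded into the lattice of clones on some finite set. They are the lattices that admit a certain approximation by finite join-subsemilattices, the $n$-th of which is bounded in size by a tower of twos of height $2n+O(1)$. Every such lattice can be embedded already over a $26$-element set. Consequently, one clone lattice contains the clone lattices of all finite sets, and also the lattices of composition-closed equational classes on all finite sets.
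\end{abstract}
\maketitle

\section{Introduction}

Our aim is to determine which complete lattices occur inside the clone lattices of finite sets. We begin with the definitions needed to state the answer, and then we sketch the idea of the proof.

A \emph{clone} on a set $A$ is a class of finitary functions on $A$ that contains the projections and is closed under composition. The clones on a $k$-element set form a complete lattice $\LL_k$. Post \cite{Post} described the countable lattice $\LL_2$, whereas $\LL_k$ is uncountable for $k\geq3$ \cite{JM}. Waldhauser \cite{W} dropped the projections and studied \emph{composition-closed equational classes}, i.e., classes closed under composition and under permuting, identifying and adding variables. These form a complete lattice $\II_k$ having $\LL_k$ as a principal filter. He described $\II_2$, and proposed the study of larger base sets.

For $k\geq3$ a list of all closed classes seems to be out of reach, and the complexity of $\LL_k$ is usually measured by its sublattices. Bulatov proved that $\LL_3$ satisfies no nontrivial lattice identity \cite{B93}, that every countable product of finite lattices embeds into $\LL_4$ \cite{B94}, and that the countable power of $\LL_k$ is an interval of $\LL_{k+3}$ \cite{B00}; see also \cite{B99}. Over an infinite set $A$ there is an exact answer: by a theorem of Pinsker \cite{P}, the complete sublattices of the clone lattice are the algebraic lattices with at most $2^{|A|}$ compact elements. The obvious finite analogue is false, since the countably infinite lattice of height two embeds into no $\LL_k$ \cite{B01}. As far as we know, no characterization has been available for finite sets, nor has it been known whether new sublattices keep appearing as $k$ grows.

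By a \emph{complete embedding} we mean an injective map preserving the joins and meets of all nonempty families. Put $\tow(0)=1$ and $\tow(n+1)=2^{\tow(n)}$. Let $L$ be a complete lattice, and let $K_0\subseteq K_1\subseteq\cdots$ be finite subsets of $L$ that contain $0$ and are closed under joins. Write $\kappa_n(\xi)$ for the largest element of $K_n$ below $\xi\in L$. We call $(K_n)$ a \emph{stratification}, and $L$ a \emph{stratified} lattice, if the following hold:
\begin{enumerate}
\item[(L1)] $\xi=\bigvee_n\kappa_n(\xi)$ for all $\xi\in L$;
\item[(L2)] for each $u\in K_n$, the set $\kappa_n^{-1}(u)$ has a largest element $\tau_n(u)$;
\item[(L3)] if $u\in K_n$ and $\xi\nleq\tau_n(u)$, then $\kappa_{n+1}(\xi)\nleq\tau_n(u)$;
\item[(L4)] there is a constant $c_0$ such that $|K_n|\leq\tow(2n+c_0)$ for all $n$.
\end{enumerate}
Thus $K_n$ cuts $L$ into finitely many intervals, and the failure of $\xi$ to lie below the top of such an interval is always witnessed at the next level.

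\begin{theorem}\label{thm main}
For a complete lattice $L$ the following are equivalent:
\begin{enumerate}
\item $L$ embeds completely into $\LL_k$ for some finite $k$;
\item $L$ embeds completely into $\II_k$ for some finite $k$;
\item $L$ is stratified;
\item $L$ embeds completely into $\LL_k$ for every finite $k\geq26$.
\end{enumerate}
\end{theorem}

\begin{corollary}
For every finite $k$, both $\LL_k$ and $\II_k$ embed completely into $\LL_{26}$. Hence the lattices $\LL_k$ and $\II_k$ with $k\geq26$ all have the same sublattices, up to isomorphism.
\end{corollary}

The substance of the theorem is the implication (3)$\implies$(4). As in \cite{P}, and ultimately as in \cite{BF}, we represent lattice elements by codes, and inequalities by functions that check some codes and return another one, giving a spoiled result if a check fails. Over a fixed finite set this meets three difficulties.

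First, an inequality $v\leq\xi\vee w$ with $v,w\in K_n$ may involve an element $\xi$ of a much higher level. The clone of $\xi$ must then contain a function turning the code of $w$ into that of $v$. In order that meets be preserved, this function has to carry a \emph{certificate} of its origin, and (L3) provides one in $K_{n+1}$. Second, in order that joins be preserved, it must be possible to rewrite certificates, but not to forge or lose them. We rewrite with a default: if the new certificate is spoiled, then the rewriting function displays its own on most coordinates. Third, certificates need room. There are doubly exponentially many codes at each level, and the variables receiving them serve as the address of the next level. This is how the construction keeps pace with (L4).

In Section~\ref{sect prelim} we collect the background, and in Section~\ref{sect necessity} we prove (2)$\implies$(3). Section~\ref{sect columns} sets up the codes. In Section~\ref{sect meets} we define the embedding and show that it preserves meets, and Section~\ref{sect joins} deals with joins. In Section~\ref{sect examples} we show that the growth rate in (L4) is exact, and that the class of embeddable lattices is not self-dual. Section~\ref{sect concluding} lists what remains open.

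\section{Preliminaries\label{sect prelim}}

\subsection{Relational constraints}

Functions are applied to tuples coordinatewise. Given relations $P,Q$ of the same arity, a function \emph{strongly satisfies} $(P,Q)$ if it maps any members of $P$ into $Q$, and also any members of $Q$ into $Q$.

\begin{theorem}[{\cite[Theorem 2.4]{W}}]\label{thm W}
A class of functions on a finite set is a composition-closed equational class iff it consists of the functions that strongly satisfy some set of pairs $(P,Q)$.
\end{theorem}

We write $\K^{(N)}$ for the $N$-ary part of a class $\K$. The next lemma uses the pair of relations from the proof of Theorem~\ref{thm W}. For clones it is classical, and it underlies the metric of \cite{Ma}.

\begin{lemma}\label{lemma fibre}
Let $\K\in\II_k$ with $k\geq2$, and let $N\geq1$. There is a largest class $\K^{\ast}\in\II_k$ with the same $N$-ary part as $\K$. A class in $\II_k$ that is not contained in $\K^{\ast}$ has a member outside $\K^{\ast}$ of arity at most $k^{k^N}$.
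\end{lemma}

\begin{proof}
Regard $N$-ary functions as $k^N$-tuples. Let $P$ be the set of $N$-ary projections, let $Q=\K^{(N)}$, and let $\K^{\ast}$ consist of the functions strongly satisfying $(P,Q)$. Then $\K^{\ast}\in\II_k$, and it contains every class in $\II_k$ whose $N$-ary part is $Q$. Applying an $N$-ary member of $\K^{\ast}$ to the projections, we see that it belongs to $Q$. If $f\notin\K^{\ast}$, then choose arguments that witness this, and identify the variables of $f$ that receive the same argument. The resulting function is outside $\K^{\ast}$, and its arity is at most $\max(|P|,|Q|)\leq k^{k^N}$.
\end{proof}

\subsection{Stratified lattices}

For $\xi\in L$ and $u,v\in K_n$ the definitions give
\begin{equation}\label{eq tau}
\xi\leq\tau_n(u)\iff\kappa_n(\xi\vee u)=u,\qquad v\leq\tau_n(u)\iff v\leq u.
\end{equation}
In particular $\xi\leq\tau_n(\kappa_n(\xi))$. We will use these facts without further reference.

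\section{Lattices of closed classes are stratified\label{sect necessity}}

\begin{proposition}\label{prop necessity}
If a nonempty set $L\subseteq\II_k$ is closed under nonempty joins and meets, then $L$ is stratified.
\end{proposition}

\begin{proof}
We may assume that $k\geq2$. Put $\nu_0=1$ and $\nu_{n+1}=k^{k^{\nu_n}}$. For a set $F$ of $\nu_n$-ary functions contained in the top of $L$, take the least member of $L$ containing $F$. Let $K_n$ be the set of all classes obtained in this way. It contains the bottom of $L$ and is closed under joins. Since we can add and identify variables, $K_n\subseteq K_{n+1}$. The class $\kappa_n(\K)$ is the least member of $L$ containing $\K^{(\nu_n)}$, so it has the same $\nu_n$-ary part as $\K$. This gives (L1), and it shows that $\kappa_n^{-1}(u)$ consists of the members of $L$ with the same $\nu_n$-ary part as $u$.

Apply Lemma~\ref{lemma fibre} to $u\in K_n$ with $N=\nu_n$. The join $\tau_n(u)$ of all members of $L$ contained in $u^{\ast}$ lies between $u$ and $u^{\ast}$, which proves (L2). If $\K\in L$ and $\K\nsubseteq\tau_n(u)$, then $\K\nsubseteq u^{\ast}$, hence $\K^{(\nu_{n+1})}\nsubseteq u^{\ast}$. This proves (L3). Finally, $|K_n|\leq2^{\nu_{n+1}}$ and $4k\nu_{n+1}\leq2^{2^{4k\nu_n}}$, so (L4) holds.
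\end{proof}

\section{Addresses and columns\label{sect columns}}

Until the end of Section~\ref{sect joins} we fix a lattice $L$ with a stratification $(K_n)$. We may assume that $c_0\geq4$. Put
\[
M_n=\tow(2n+c_0),\qquad N_n=M_n+1,\qquad D_n=2N_n+1,\qquad m_n=\lfloor N_n/7\rfloor.
\]
The $N_n$ are distinct Fermat numbers, hence they are pairwise coprime.

\subsection{Nodes and rows}

A \emph{node} is a possibly empty sequence $t=(u_0,\ldots,u_{n-1})$ with $u_i\in K_i$; its length is $|t|=n$. The \emph{children} of $t$ are the nodes $tu$ with $u\in K_n$. We write $s\preceq t$ if $s$ is an initial segment of $t$. A \emph{certificate} at $tu$ is an element $c\in K_{n+1}$ with $c\nleq\tau_n(u)$. Certificates are nonzero.

The \emph{labels} of level $n$ are the nodes of length $n+1$ and the formal pairs $t{:}c$ with $|t|=n$ and $c\in K_n$. Their number is $2|K_0|\cdots|K_n|\leq2M_n^2\leq3^{m_n}$, so we can identify them with distinct elements of $\F^{m_n}$. Let $\lambda_n\colon\F^{N_n}\rightarrow\F^{m_n}$ list the sum of the first seven coordinates, the sum of the next seven, and so on. Writing $N=N_n$, define an injective map $\pi_n\colon\F^{N}\rightarrow\F^{D_n}$ by
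\[
\pi_n(\omega)=(\omega_1,\ldots,\omega_N,\ \omega_1-\omega_2,\ldots,\omega_{N-1}-\omega_N,\ \omega_N-\omega_1,\ \omega_1+1).
\]
We call $\pi_n(\omega)$ an \emph{address} of level $n$ with \emph{seed} $\omega$ and label $\lambda_n(\omega)$.

Let $|t|=n$. A \emph{row} of $t$ is a tuple $(\omega^0,\ldots,\omega^n)$, where $\omega^i\in\F^{N_i}$, such that $\lambda_i(\omega^i)$ is the initial segment of $t$ of length $i+1$ for each $i<n$, and $\lambda_n(\omega^n)=t{:}c$ for some $c\in K_n$. The rows with a given $c$ form the \emph{block} $c$. A set of rows is \emph{small} if it contains less than half of every block. For $i\leq n$ and $1\leq j\leq D_i$, let $p_{i,j}$ be the function assigning to a row the $j$-th entry of $\pi_i(\omega^i)$.

\begin{lemma}\label{lemma rigid}
Let $q_1,\ldots,q_{D_n}$ be among the functions $p_{i,j}$ of a node $t$. Then either $n\leq|t|$ and $q_j=p_{n,j}$ for all $j$, or the rows on which $(q_1,\ldots,q_{D_n})$ is an address form a small set.
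\end{lemma}

\begin{proof}
Write the tuple as $(a_1,\ldots,a_{N_n},b_1,\ldots,b_{N_n},a')$. It is an address iff $a'=a_1+1$ and $a_l=a_{l+1}+b_l$ for all $l$ modulo $N_n$. Each of these is an affine equation in at most six of the coordinates $\omega^i_l$. A block is defined by affine equations whose nontrivial linear combinations involve at least seven coordinates. Therefore an equation that is not a formal identity holds on at most one third of each block.

Suppose that all the equations are formal identities. The sum of the coefficients is $0$ in the differences $\omega^i_l-\omega^i_{l+1}$, and it is $1$ in the other forms $p_{i,j}$. No such difference is a sum of two such differences. Hence no $a_l$ is a difference, and every $b_l$ is one. The equation $a'=a_1+1$ forces $a_1=\omega^i_1$ for some $i$. By induction, $a_l=\omega^i_l$ and $b_l=\omega^i_l-\omega^i_{l+1}$, where the indices of $\omega^i$ are taken modulo $N_i$. Going around the cycle we find that $N_i$ divides $N_n$, thus $i=n$.
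\end{proof}

\begin{lemma}\label{lemma hash}
For each $n$ there are functions $h_{v,j}\colon\F^{N_n}\rightarrow\F$ $(v\in K_n,\ 1\leq j\leq D_{n+1})$, any two of which agree on less than half of each fibre of $\lambda_n$.
\end{lemma}

\begin{proof}
This is the Gilbert--Varshamov argument. A fibre has $F=3^{N_n-m_n}\geq2.5^{M_n}$ elements. By Hoeffding's inequality \cite{H}, a random ternary word of length $F$ agrees with a given word in at least $F/2$ places with probability at most $e^{-F/18}$. So we can choose greedily at least $e^{F/18}$ suitable words on each fibre. We need only $|K_n|D_{n+1}\leq M_n\bigl(2\cdot2^{2^{M_n}}+3\bigr)\leq e^{F/18}$ of them.
\end{proof}

The level $n$ of $h_{v,j}$ will always be clear from its argument.

\subsection{The base set}

Let $A$ be any finite set containing the following $26$ letters:
\begin{itemize}
\item the symbol $\bot$;
\item three \emph{digits} $d\in\F$;
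\item six \emph{keys} $[d,\sigma]$, where $d\in\F$ and the \emph{state} $\sigma$ is either \emph{on} or \emph{off};
\item twelve \emph{relays} $\langle d,g\rangle$, where $d\in\F\cup\{\Box\}$ and $g\in\{0,1,\ast\}$;
\item two \emph{near notes} $\mathrm{n}(g)$ and two \emph{far notes} $\mathrm{f}(g)$, where $g\in\{0,1\}$.
\end{itemize}
A relay is \emph{on} if $d=\Box$, and \emph{off} otherwise. Notes, and relays with $g\neq\ast$, are \emph{tagged}, and $g$ is their \emph{tag}. Keys and near notes are \emph{near} letters; relays and far notes are \emph{far} letters.

\subsection{Columns}

Let $|t|=n$. A $0$--$1$ valued function on the rows of $t$ \emph{spells} $c\in K_n\setminus\{0\}$ if it agrees outside a small set with the characteristic function of the block $c$. It spells $0$ if it vanishes outside a small set. It can spell at most one element. A \emph{column} at $t$ is a map from the rows of $t$ to $A$ of one of the following kinds:
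\begin{itemize}
\item \emph{junk}: any map equal to $\bot$ outside a small set;
\item a \emph{digit column} $p_{i,j}$;
\item a \emph{key column} $[h_{v,j}(\omega^n),\sigma]$ with constant $\sigma$, of \emph{value} $v$ and \emph{index} $j$;
\item a \emph{relay column} $\langle d,g\rangle$, where $d$ is constant $\Box$ or some $p_{i,j}$, and $g$ is constant $\ast$ or spells some element;
\item a \emph{note column} $\mathrm{n}(g)$ or $\mathrm{f}(g)$, where $g$ spells some element.
\end{itemize}
Note that only junk columns take the value $\bot$. The \emph{weight} $\gamma(a)\in K_n$ of a key column $a$ that is on is its value. The weight of a tagged relay or note column is the element that its tag spells. All other columns have weight $0$.

Two columns at $t$ are \emph{similar} if both are junk, or if they differ at most in the state of a key column or in the $0$--$1$ valued tag of a relay or note column. A column $a'$ at a child of $t$ is a \emph{successor} of a column $a$ at $t$ in the following cases:
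\begin{itemize}
\item $a$ is junk, and $a'$ is arbitrary;
\item $a$ and $a'$ are both $p_{i,j}$;
\item $a$ is a key column of index $j$, and $a'$ is a relay column whose first component is $\Box$ if $a$ is on, and $p_{n+1,j}$ if $a$ is off;
\item $a$ and $a'$ are relay columns with the same first component $\Box$ or $p_{i,j}$, and either both or none of them are tagged;
\item $a$ is a note column, and $a'$ is a far note column.
\end{itemize}

An \emph{input} at $t$ is a tuple of columns at $t$. We extend similarity and succession to inputs componentwise. An input is \emph{null} if its key columns are off and the tags of its note and tagged relay columns are identically $0$. Every input is similar to a null one. Every input also has a null \emph{standard successor} at each child: junk is followed by constant $\bot$, key columns are followed by untagged relay columns, and all tags are $0$.

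A set $P\subseteq A^m$ is a \emph{context} if it satisfies two conditions. First, an $m$-ary input either takes its values in $P$ on all rows (we say that it \emph{lies in} $P$), or it does so only on a small set. Second, the inputs lying in $P$ are closed under similarity and under taking successors. Let $P^{\circ}\subseteq P$ be the set of all tuples occurring as a row of an input that lies in $P$.

\section{The embedding\label{sect meets}}

We now define functions on $A$. Informally, a key of value $v$ that is on asserts that $v$ is available. A step converts keys of one value into keys of another, and leaves certificates at the children of its node. Fills and merges move certificates around.

\subsection{The generators}

Each function below takes the value $\bot$ in all cases that are not listed. In (c)--(e), $s$ is a node of length $n$, to which the function is said to \emph{belong}. Its first $D_n$ arguments $\bx$ have to form an address of level $n$, whose seed is denoted by $\omega$. We write $D=D_{n+1}$, and $\delta$ is the Kronecker symbol.

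\smallskip\noindent(a) \emph{Strip.} $\st(\langle d,g\rangle)=d$ for $d\in\F$.

\smallskip\noindent(b) \emph{Merge.} Suppose that $y$ is a key and $z$ is near, or that $y$ is a relay and $z$ is far. Then $\mg(y,z)=z$ if $y$ is untagged. If $y$ is tagged, then $\mg(y,z)$ is $z$ with its component $g$ replaced by the tag of $y$.

\smallskip\noindent(c) \emph{Constants.} For $v\in K_n$ and $j\leq D$, the value of $\con_{s,v,j}(\bx)$ is $[h_{v,j}(\omega),\mathrm{on}]$ if the label of $\bx$ has the form $s{:}c$. It is $\langle\Box,\ast\rangle$ if the label has the form $su$.

\smallskip\noindent(d) \emph{Fills.} For nonempty $s$ and a certificate $v$ at $s$, we define $\fl_{s,v}(\bx,y,z)$ as follows.
\begin{itemize}
\item Suppose that $\bx$ has label $s{:}c$ and $y=[h_{v,1}(\omega),\sigma]$. If $z$ is a near note, then the value is $z$. Otherwise it is $\mathrm{n}(\delta_{c,v})$ if $\sigma$ is on, and $\mathrm{n}(0)$ if $\sigma$ is off.
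\item Suppose that $\bx$ has label $su$ and $y$ is a relay. The value is $\mg(y,z)$ if $z$ is a far note, and $\mg(y,\mathrm{f}(0))$ otherwise.
\end{itemize}

\smallskip\noindent(e) \emph{Steps.} A step is specified by an \emph{index} $j\leq D$, a \emph{base} $w\in K_n$, \emph{input values} $w_1,\ldots,w_D\in K_n$ with $w\leq w_i$, an \emph{output value} $v\in K_n$, disjoint sets $E,Z\subseteq K_n$ with
\begin{equation}\label{eq step}
E\supseteq\{u:w\leq u,\ v\nleq u\},\qquad Z\subseteq\{u:v\leq u\},
\end{equation}
and, for each $u\in E$, a certificate $c_u$ at $su$, called the \emph{default}. Its arguments are $\bx$, $y_1,\ldots,y_D$ and $z_u$ $(u\in E)$.
\begin{itemize}
\item Suppose that $\bx$ has label $s{:}c$ and $y_i=[h_{w_i,i}(\omega),\sigma_i]$ for all $i$. The value is $[h_{v,j}(\omega),\sigma]$, where $\sigma$ is on iff some $\sigma_i$ is on.
\item Suppose that $\bx$ has label $su$ and $y_i=\langle d_i,g_i\rangle$ for all $i$. Let $g$ be the first $g_i$ different from $\ast$, and let $g=\ast$ if there is none. If some $d_i$ is $\Box$, then the value is $\langle\Box,g\rangle$. If $\mathbf{d}=(d_1,\ldots,d_D)$ is an address, then the value is $\langle d_j,g'\rangle$, where $g'=\ast$ for $u\in Z$ and $g'=g$ for $u\notin E\cup Z$.

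For $u\in E$ the step \emph{writes} a new tag $g'$. If $\mathbf{d}$ has a label of the form $su{:}c$, then $g'$ is the tag of $z_u$ if $z_u$ is a near note, and $g'=\delta_{c,c_u}$ otherwise. For all other labels, $g'$ is the tag of $z_u$ if $z_u$ is a far note, and $g'=0$ otherwise. When the tag of $z_u$ is used, we say that $z_u$ is \emph{accepted}.
\end{itemize}
We also use \emph{mute steps}. These are specified by $j$ and arbitrary disjoint sets $E,Z\subseteq K_n$, and they are defined by the second clause alone, with $0$ in place of $\delta_{c,c_u}$.

\smallskip\noindent(f) \emph{Filters.} A filter for a context $P$ is any function $G(\bx,y)$ that equals $\bot$ for $\bx\notin P$ and equals $y$ for $\bx\in P^{\circ}$. Its other values are arbitrary.

\smallskip
Let $\C$ be the clone generated by all these functions.

\begin{lemma}\label{lemma columns}
Every function in $\C$ maps inputs to columns, similar inputs to similar columns, and successors to successors. In particular, the set where it differs from $\bot$ is a context.
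\end{lemma}

\begin{proof}
It suffices to treat the generators. For strips and merges the claims are immediate. A filter returns $y$ if $\bx$ lies in $P$, and junk otherwise, so the claims follow from the definition of a context.

Consider a constant, fill or step belonging to $s$, and an input at $t$. By Lemma~\ref{lemma rigid}, the result is junk unless $s\preceq t$ and $\bx=(p_{n,j})_j$; assume that these conditions hold. If $t=s$, then the label has the form $s{:}c$ on every row. By Lemma~\ref{lemma hash}, the result is junk unless the $y$-arguments are key columns with the prescribed values and indices. If $su\preceq t$, then the label is $su$ on every row, and the result is junk unless the $y$-arguments are relay columns. For a step whose $y$-arguments are all off, the result is also junk unless $\mathbf{d}=(p_{n+1,j})_j$, again by Lemma~\ref{lemma rigid}.

In the remaining cases the result is a key, relay or note column. Indeed, if it is tagged, then its tag is either copied from one argument on all rows, or it spells $v$, $c_u$ or $0$. Here a junk argument $z$ or $z_u$ affects the tag only on a small set.

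The conditions just listed are invariant under similarity, and so is the result, up to the state of a key column or the tag. If the result is not junk, then these conditions also hold for any successor of the input, with the second clause now in force. That clause gives a successor of the result.
\end{proof}

\subsection{Certificates}

Fix a node $t$ and an element $u\in K_{|t|}$. A tagged column at $tu$ is \emph{certified} if its tag spells a certificate at $tu$. Let $a,b$ be similar columns at $t$, and let $a'$ be a successor of $b$ at $tu$. We call $(a,b,a')$ \emph{sound} if
\begin{enumerate}
\item[(S1)] $a'$ is on if it is a key column, and it is certified if it is a near note column;
\item[(S2)] if $a$ is a key column, then $a'$ is untagged or certified;
\item[(S3)] if $\gamma(a)\nleq u$, then $\gamma(b)=\gamma(a)$ or $a'$ is certified.
\end{enumerate}

\begin{lemma}\label{lemma sound}
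Every function in $\C$ preserves soundness.
\end{lemma}

\begin{proof}
Let $(a,b,a')$ be the result of applying a generator to sound triples. We use Lemma~\ref{lemma columns} and the description in its proof.

Condition (S1) is preserved because constants are on, steps preserve being on, and merges and filters pass on their last argument when it is near. A fill belonging to $tu$ either passes on a near note column or spells its certificate $v$, as its key is on.

For (S2) and (S3) we may assume that $a$ is not junk. A filter then returns its last argument in all three cases, and there is nothing to check for strips and constants.

Suppose that $a$ is far. Then (S2) is void. If the tag of $a$ is copied from an argument, then the tags of $b$ and $a'$ are copied from the same argument, and (S3) is inherited. Otherwise $\gamma(a)$ is a default or $0$, and $\gamma(b)=\gamma(a)$.

Suppose that $a$ is near. Then the $y$-arguments are key columns, so their successors are untagged or certified. For a merge, $a$ and $b$ are given by $z$, while $a'$ has the tag of the successor of $y$ if there is one, and otherwise that of the successor of $z$. So both conditions are inherited. The same argument applies to a fill whose argument $z$ is a near note column. For any other fill, the weights of $a$ and $b$ are those of the $y$-argument, and $a'$ is certified whenever the successor of that argument is.

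It remains to consider a step belonging to $t$. If it writes the tag of $a'$, then $a'$ is certified, by (S1) for $z_u$ and by the choice of $c_u$. Otherwise $a'$ is untagged or has the tag of the successor of some $y_i$. This proves (S2).

For (S3), suppose that $a$ is on, $v\nleq u$, and $b$ is off. Then $a'$ is off, and $u\notin Z$ by (\ref{eq step}). If $u\in E$, then $a'$ is certified. If $u\notin E$, then $w\nleq u$. Some $y_i$ is on in the input giving $a$, so its weight is $w_i\nleq u$, while it is off in the input giving $b$. By (S3) its successor is certified. Hence $a'$ is tagged, and so it is certified by (S2).
\end{proof}

For $f\in\C$ and $\xi\in L$ put
\[
\|f\|=\bigvee\{\gamma(f(\ba)):\ba\text{ is a null input}\},\qquad\C_{\xi}=\{f\in\C:\|f\|\leq\xi\}.
\]
Strips, merges, fills, filters and mute steps belong to $\C_0$. So does every function of the form $\st(f)$ with $f\in\C$. We have $\|\con_{s,v,j}\|=v$, and a step belongs to $\C_{\xi}$ whenever all its defaults are below $\xi$.

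\begin{proposition}\label{prop meets}
Each $\C_{\xi}$ is a clone. The map $\xi\mapsto\C_{\xi}$ is injective and preserves nonempty meets.
\end{proposition}

\begin{proof}
Let $f\in\C$, and let $\ba=(a_1,\ldots,a_m)$ be an input at a node $t$ of length $n$. We claim that
\begin{equation}\label{eq weight}
\gamma(f(\ba))\leq\|f\|\vee\gamma(a_1)\vee\cdots\vee\gamma(a_m).
\end{equation}
Let $u$ be the image of the right hand side under $\kappa_n$. Then $\gamma(a_i)\leq u$ and $\|f\|\leq\tau_n(u)$. Let $\mathbf{b}$ be a null input similar to $\ba$, and let $\ba'$ be its standard successor at $tu$. The triples $(a_i,b_i,a_i')$ are sound, hence so is their image under $f$. Since $\mathbf{b}$ and $\ba'$ are null, the weights of $f(\mathbf{b})$ and $f(\ba')$ are below $\tau_n(u)$. Thus $\gamma(f(\mathbf{b}))\leq u$, and $f(\ba')$ is not certified. Now (S3) gives $\gamma(f(\ba))\leq u$, proving the claim.

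By (\ref{eq weight}), $\C_{\xi}$ is closed under composition, and clearly it contains the projections. Meets are preserved by the very definition of $\C_{\xi}$. Since $\con_{s,v,j}\in\C_{\xi}$ iff $v\leq\xi$, injectivity follows from (L1).
\end{proof}

\section{Joins\label{sect joins}}

Fix a nonempty set $\Xi\subseteq L$, put $X=\bigvee\Xi$, and let $\D$ be the clone generated by the $\C_{\xi}$ with $\xi\in\Xi$. Clearly $\C_0\subseteq\D\subseteq\C_X$, and we have to prove that $\C_X\subseteq\D$.

Call a node $su$ \emph{paid} if $X\nleq\tau_{|s|}(u)$. By (L3), at a paid node there is a certificate that is below some $\xi\in\Xi$. At an unpaid node no certificate is below $X$.

\subsection{Two constructions}

For a context $P$ we write $f=_Pg$ if $f$ and $g$ agree on $P^{\circ}$, i.e., on all inputs lying in $P$. Let $g|_P$ denote the function equal to $g$ on $P$ and to $\bot$ elsewhere.

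\begin{lemma}\label{lemma patch}
If $f\in\D$ and $f=_Pg$, then $g|_P\in\D$.
\end{lemma}

\begin{proof}
Let $G$ be the filter for $P$ with $G(\bx,y)=g(\bx)$ for $\bx\in P\setminus P^{\circ}$. Then $g|_P(\bx)=G(\bx,f(\bx))$.
\end{proof}

\begin{lemma}\label{lemma chain}
Let $|s|=n$ and $j\leq D=D_{n+1}$. Let $v,w,w_1,\ldots,w_D\in K_n$ satisfy $w\leq w_i$ and $v\leq X\vee w$. Then $\D$ contains a function $\ch(\bx,y_1,\ldots,y_D)$ with the following properties on inputs with $\bx=(p_{n,i})_i$.
\begin{enumerate}
\item At $s$, if each $y_i$ is a key column of value $w_i$ and index $i$, then $\ch$ is a key column of value $v$ and index $j$. It is on iff some $y_i$ is on.
\item At a node $t\succeq su$, suppose that the $y_i$ are relay columns. If one of them is on, then $\ch$ is a relay column that is on, and it is tagged only if some $y_i$ is. If their first components are $(p_{n+1,i})_i$, then $\ch$ is a relay column with first component $p_{n+1,j}$. In this case it can be tagged only if $v\nleq u$, and in addition either $w\leq u$ or some $y_i$ is tagged.
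\end{enumerate}
\end{lemma}

\begin{proof}
Put $u_0=w$. As long as $X\nleq\tau_n(u_l)$, choose $\xi_l\in\Xi$ with $\xi_l\nleq\tau_n(u_l)$, and put $u_{l+1}=\kappa_n(\xi_l\vee u_l)>u_l$. The process stops at some $u_m$ with $X\leq\tau_n(u_m)$. Then $v\leq X\vee w\leq\tau_n(u_m)$, hence $v\leq u_m$.

We compose steps belonging to $s$, all with the address $\bx$. The first has input values $w_i$, base $w$ and output value $u_0$. The following ones lead from $u_0$ to $u_1$, and so on up to $u_m$, and finally from $u_m$ to $v$; for these the base equals all the input values. Each step but the last is taken in $D$ versions, one for each index, and these are the $y$-arguments of the next step. In each step we take $E$ as small and $Z$ as large as (\ref{eq step}) allows, and we substitute any variable for the $z_u$.

For the first and the last step $E$ is empty. If $u_l\leq u$ and $u_{l+1}\nleq u$, then $\xi_l\nleq\tau_n(u)$, so $\kappa_{n+1}(\xi_l)$ can serve as the default $c_u$. Thus all the steps belong to $\D$. All the bases are above $w$, so nothing is written unless $w\leq u$. In the off state the last step erases the tag if $v\leq u$. The stated properties follow.
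\end{proof}

\subsection{Terms}

We consider terms over the generators of $\C$ in a fixed list of variables, and we identify them with the functions that they induce. A term $T$ is \emph{total} on a context $P$ if $T(\ba)$ is not junk for any input $\ba$ lying in $P$. It is \emph{bounded} on $P$ if $\gamma(T(\ba))\leq X$ for all null inputs lying in $P$. Call $T$ \emph{good} if, for every context $P$ on which $T$ is total and bounded, there is $f\in\D$ with $T=_Pf$. We will show that all terms are good, by induction on the following \emph{rank}.

Variables, constants and strips have rank $0$, whatever their arguments are. A filter has the rank of its last argument, and a merge has the sum of the ranks of its arguments. A fill has rank $1+\rk y+\rk z$. A step, mute or not, has rank $\sum_i\rk y_i+\sum_{u\in E}(2+\rk z_u)$.

The \emph{skeleton} of $T$ consists of the occurrences of subterms that can be reached from the root by passing to either argument of a merge, to a $y$-argument of a fill or step, or to the last argument of a filter. Suppose that $T$ is total on $P$ and that some input lies in $P$. (If none does, then $T=_Pf$ for every $f$.) Then all members of the skeleton are total on $P$, and so are the entries of their addresses. We may therefore delete the filters in the skeleton, and the outermost filters in these entries, without changing $T$ on $P^{\circ}$ or changing its rank. Afterwards each such entry is a variable or a strip, so it belongs to $\C_0$. We always assume that this has been done.

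If, moreover, all values of $T$ on inputs lying in $P$ are key or relay columns, then we call $T$ a \emph{key term} on $P$. Its skeleton then consists of variables, constants, merges and steps. On each input lying in $P$, either all members of the skeleton give relay columns, or all give key columns. In the latter case we call the input a \emph{key input}; all constants and steps of the skeleton then belong to its node, and none of the steps is mute. A key term is \emph{tag-bounded} if its weight is below $X$ on the null inputs lying in $P$ that are not key inputs. If the skeleton has no constants and no steps, then $T\in\C_0$, so we will disregard this case.

Let $T$ be a key term with a key input at $s$. At a node $t\succeq su$ the skeleton obeys the following rules.
\begin{itemize}
\item A constant is on and untagged.
\item A merge has the state of its second argument, and it is tagged iff one of its arguments is.
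\item A step is on iff some $y_i$ is on. It is tagged iff some $y_i$ is, except that a step which is off is tagged if $u\in E$ and untagged if $u\in Z$.
\end{itemize}
The rules for states hold at $s$ as well. We call $T$ \emph{clean} if these rules leave $T$ untagged whenever $su$ is unpaid, the variables of the skeleton are untagged, and their states are arbitrary.

\begin{lemma}\label{lemma clean}
A tag-bounded key term that has a key input is clean.
\end{lemma}

\begin{proof}
Changing the states in a key input at $s$, we get a similar input $\ba$ with any prescribed states of the variables of the skeleton. Let $su$ be unpaid, and let $\ba'$ be the standard successor of $\ba$ at $su$. Both inputs lie in $P$, and the triples $(a_i,a_i,a_i')$ are sound. By Lemma~\ref{lemma sound} and (S2), $T(\ba')$ is untagged or certified. It cannot be certified, since $\ba'$ is null and $T$ is tag-bounded.
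\end{proof}

\subsection{The induction}

We first reproduce the tags of a key term, and then its keys.

\begin{lemma}\label{lemma shadow}
Let $T$ be a tag-bounded key term on $P$, and suppose that all terms of smaller rank are good. Then there is $T^{\flat}\in\D$ that gives a key column on each key input, and agrees with $T$ on all other inputs lying in $P$.
\end{lemma}

\begin{proof}
Suppose first that there is a key input. Change to $0$ the values of all constants and the bases and output values of all steps in the skeleton. Adjust the input values accordingly, so that key inputs still give key columns. This has no effect on the other inputs, and (\ref{eq step}) no longer restricts $E$ and $Z$.

Next remove from each set $E$ the elements $u$ for which $su$ is unpaid. This does not change the result either. Indeed, if a step writes at such a $u$, then on its path to the root there is a step that is off and has $u\in Z$. Otherwise the rules would make $T$ tagged even for untagged variables, contrary to Lemma~\ref{lemma clean}. So the written tag was erased anyway. If there is no key input, then we omit these two modifications. In both cases we still write $T$ for the resulting term.

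Consider a step in the skeleton, belonging to a node $s$, and an element $u$ of its set $E$. Put $t=su$. Let $P'$ be the set of tuples in $P$ at which this step writes for this $u$, and every function on the path to the root passes on this tag. For an input lying in $P$, membership in $P'$ is the same on all rows. It depends only on the node, and on which relay columns in the skeleton are on and which are tagged. These conditions persist under similarity and succession, so $P'$ is a context. We define a function $z_u'\in\D$ as follows.

If the step is not mute, then put $\bx'=(\st(y_1),\ldots,\st(y_D))$ and
\[
z^{+}=\fl_{t,c_u}\bigl(\bx',\con_{t,c_u,1}(\bx'),z_u\bigr).
\]
On each input lying in $P'$, this is a note column of the kind that the step accepts, and its tag is exactly the tag of $T$. Thus $z^{+}$ is total and bounded on $P'$. Its rank is $1+\rk z_u<\rk T$, so there is $z_u'\in\D$ with $z_u'=_{P'}z^{+}$.

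If the step is mute, then let $Q$ be the set of tuples in $P'$ at which $z_u$ is accepted. This is a context on which $z_u$ is total and bounded. By hypothesis and Lemma~\ref{lemma patch}, $z_u'=z_u|_Q$ belongs to $\D$.

Now replace every $z_u$ by $z_u'$. On an input lying in $P$, the tag of $T$, if there is one, comes from the same place in the skeleton as before. If it is written by a step, then it is unchanged by the choice of $z_u'$, and the default is not used. So we are free to change the defaults.

If there is no key input, then we make all steps of the skeleton mute and give all its constants the value $0$. The resulting function $T^{\flat}$ is in $\D$. If there is a key input, then all the nodes $su$ with $u\in E$ are paid, and we choose each default below some member of $\Xi$. A step with base and output value $0$ is a composition of steps with $|E|\leq1$: first take $E=\emptyset$ with the given $Z$, and then write at the elements of $E$ one by one, using all $D$ indices at each intermediate stage. Each of these steps belongs to some $\C_{\xi}$ with $\xi\in\Xi$. So again we obtain a function $T^{\flat}\in\D$.
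\end{proof}

\begin{lemma}\label{lemma key}
Let $T$ be a key term that is bounded on $P$, and suppose that all terms of smaller rank are good. Then $T=_Pf$ for some $f\in\D$.
\end{lemma}

\begin{proof}
If there is no key input, then $f=T^{\flat}$ will do. So let there be a key input at $s$, and put $n=|s|$. Let $\bx$ be the address of some constant or step in the skeleton. Obtain $T_0$ from $T$ by replacing each merge in the skeleton by its second argument. On inputs lying in $P$, the terms $T_0$ and $T$ agree apart from tags, and $T_0$ is tagged only if $T$ is. By the same rules, $T_0$ is clean.

Say that $H\in\D$ \emph{imitates} a member $S$ of the skeleton of $T_0$ if, on all inputs lying in $P$, they agree apart from tags and $H$ is tagged only if $S$ is. If $H$ imitates $T_0$, then $T=_P\mg(T^{\flat},H)$. So it suffices to find such an $H$.

Suppose that the skeleton of $T_0$ contains a constant. Then $T_0$ is always on. Evaluating it on a null key input, we see that its value $v$ is below $X$. Take the function $\ch$ of Lemma~\ref{lemma chain} for this $v$, for the index of $T_0$, and for $w=w_i=0$. Substituting $y_i=\con_{s,0,i}(\bx)$, we obtain a function that imitates $T_0$.

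Otherwise the skeleton of $T_0$ consists of steps and variables. We prove by induction on size that each clean member $S$ of it can be imitated. A variable imitates itself, so let $S$ be a step with output value $v$ and index $j$. Let $V(S)$ be the set of variables in the skeleton of $S$. Choose a smallest step $B$ in this skeleton with $V(B)=V(S)$. Let $w$ be its base, $w_i$ its input values, and $S_i$ its $y$-arguments.

If $S_i$ is not a variable, then $V(S_i)\subsetneq V(S)$. Turning on a variable in $V(S)\setminus V(S_i)$ turns on $B$ and all steps between $B$ and $S$, and then a tag of $S_i$ makes $S$ tagged. Hence $S_i$ is clean. So each $S_i$ is imitated by some $H_i\in\D$.

We claim that at a node $t\succeq su$ the rules give the following:
\begin{equation}\label{eq path}
\text{if $S$ is off, $v\nleq u$, and either $w\leq u$ or some $S_i$ is tagged, then $S$ is tagged.}
\end{equation}
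Consider the steps on the path from $B$ to $S$. The output value of each, except the last, is at least the base of the next one. If some of these steps have base $\leq u$, then take the one nearest to $S$. Neither its output value nor any later one is below $u$. By (\ref{eq step}), it writes a tag, and this tag is not erased. If there is no such step, then $w\nleq u$ and no output value on the path is below $u$, so the tag of $S_i$ is not erased. This proves (\ref{eq path}).

For $u=\kappa_n(X\vee w)$ the node $su$ is unpaid, and $w\leq u$. Since $S$ is clean, (\ref{eq path}) implies $v\leq u\leq X\vee w$. So Lemma~\ref{lemma chain} applies, and we put $H=\ch(\bx,H_1,\ldots,H_D)$. As $V(B)=V(S)$, the functions $H$ and $S$ have the same state, and they agree apart from tags. Suppose that $H$ is tagged. If it is on, then some $S_i$ is tagged and the whole path from $B$ to $S$ is on, so $S$ is tagged. If it is off, then $S$ is tagged by Lemma~\ref{lemma chain} and (\ref{eq path}). Thus $H$ imitates $S$.
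\end{proof}

\begin{proposition}\label{prop good}
Every term is good.
\end{proposition}

\begin{proof}
Let $T$ be total and bounded on $P$, and suppose that all terms of smaller rank are good. The identities
\[
\mg(y_1,\mg(y_2,z))=\mg(\mg(y_1,y_2),z),\qquad\mg(y_1,\fl(\bx,y_2,z))=\fl(\bx,\mg(y_1,y_2),z)
\]
do not change the rank. Using them, we may assume that $T$ is a variable, a strip, a key term, a merge whose second argument is a variable, or a fill. In the first two cases $T\in\C_0$, and the third is Lemma~\ref{lemma key}. If $T=\mg(Y,z)$ with a variable $z$, then $Y$ is a tag-bounded key term on $P$, and $T=_P\mg(Y^{\flat},z)$.

Finally, let $T=\fl_{t,v}(\bx,Y,z)$. Then $Y$ is a key term on $P$, and its key inputs are the inputs at $t$ that lie in $P$. On the other inputs $T$ has the tag of $Y$ whenever $Y$ is tagged, so $Y$ is tag-bounded. Let $Q$ be the set of tuples in $P$ at which $\mg(Y,z)$ is a note. This is a context, and $T=_Q\mg(Y,z)$. The term $\mg(Y,z)$ has smaller rank than $T$, so $z'=\mg(Y,z)|_Q\in\D$ by Lemma~\ref{lemma patch}. Checking the rows inside and outside $Q$ separately, we get
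\[
T=_P\fl_{t,v}(\bx,Y,z').
\]

Suppose that some key input does not lie in $Q$. Then the same is true of a null key input, and on this input $T$ and $Y$ have the same weight. By the rules for states, $Y$ has the same weight on all null key inputs. Hence $Y$ is bounded on $P$. As $\rk Y<\rk T$, we may replace $Y$ by a function in $\D$, and we are done.

Now suppose that every key input lies in $Q$. Consider the function
\[
U(\bx,y,z)=\fl_{t,v}\bigl(\bx,\mg(y,\con_{t,v,1}(\bx)),z\bigr)
\]
in new variables. Let $W$ be the set of tuples at which $U$ is a far note, or $U$ and $z$ are both near notes. This is a context, so $U|_W$ is the composition of a filter with $U$ and belongs to $\C$. On an input lying in $W$, the tag of $U$ is that of $y$ or $z$, or it spells $0$. Therefore $U|_W\in\C_0$. On key inputs both $T$ and $U|_W(\bx,Y^{\flat},z')$ equal $z'$. On the other inputs lying in $P$ they agree because $Y^{\flat}=Y$ and the constant is untagged. Thus $T=_PU|_W(\bx,Y^{\flat},z')$, and the latter function is in $\D$.
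\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
The implications (4)$\implies$(1)$\implies$(2) are obvious, and (2)$\implies$(3) is Proposition~\ref{prop necessity}. Assume (3), and carry out the construction with $|A|=k\geq26$. Let $f\in\C_X$, and let $P$ be the context on which $f\neq\bot$. Any term for $f$ is total and bounded on $P$. By Proposition~\ref{prop good} and Lemma~\ref{lemma patch} we have $f=f|_P\in\D$. Hence $\xi\mapsto\C_{\xi}$ preserves nonempty joins, and by Proposition~\ref{prop meets} it is a complete embedding into $\LL_k$.
\end{proof}

\section{Two examples\label{sect examples}}

Our first example shows that (L4) does not follow from the other conditions, and that the height $2n+O(1)$ cannot be changed. Given positive integers $r_0,r_1,\ldots$, take symbols $g_n$ and $f_{n,i}$ for $n\geq0$ and $1\leq i\leq r_n$. Let $U_n$ be the set of symbols whose first index is at most $n$. Let $L_r$ be the lattice of sets of symbols that are closed under the rules
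\[
g_{n+1}\Rightarrow U_n,\qquad\{g_n,f_{n+1,i}\}\Rightarrow f_{n,1}.
\]

\begin{proposition}
The lattice $L_r$ embeds completely into some $\LL_k$ iff $r_n\leq\tow(2n+O(1))$.
\end{proposition}

\begin{proof}
Let $K_n$ consist of the closed subsets of $U_n$, so that $\kappa_n(\xi)=\xi\cap U_n$. Then $\tau_n(U_n)$ is the set of all symbols. For $u\neq U_n$ we obtain $\tau_n(u)$ by adding to $u$ all $f_{m,i}$ with $m>n$, except that $m=n+1$ is omitted if $g_n\in u$ and $f_{n,1}\notin u$. Conditions (L1)--(L3) follow at once, and the bound on $r_n$ gives (L4).

Conversely, let $(K_n')$ be any stratification, with the associated maps $\kappa_n'$ and $\tau_n'$. The sets $\{f_{n,i}\}$ are atoms, and by (L1) some $K_p'$ contains $\{f_{0,1}\}$. The set $\xi=\tau_n(U_n\setminus\{f_{n,1}\})$ is maximal among the closed sets omitting $f_{n,1}$. So if $\{f_{n,1}\}\in K_q'$, then $\tau_q'(\kappa_q'(\xi))=\xi$. No $f_{n+1,i}$ belongs to $\xi$, hence (L3) puts all the atoms $\{f_{n+1,i}\}$ into $K_{q+1}'$. By induction, $r_n\leq|K_{p+n}'|$ for all $n\geq1$.
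\end{proof}

The second example is modelled on the ladder-like topological lattices of \cite{Cl}.

\begin{proposition}
The dual of $\LL_{26}$ is not isomorphic to a sublattice of any $\II_k$.
\end{proposition}

\begin{proof}
Put $U_n=\{a_m,b_m:m\leq n\}$, and let $L$ be the lattice of sets of these symbols that are closed under the rules
\[
a_{n+2}\Rightarrow U_n,\qquad b_{n+2}\Rightarrow U_n,\qquad\{a_{n+1},b_{n+1}\}\Rightarrow U_n.
\]
Let $K_n$ consist of the set of all symbols and of the closed sets not containing $U_n$. The latter are subsets of $U_{n+1}$. In the dual of $L$, the fibres of $\kappa_n$ are singletons, except for the interval of all sets containing $U_n$. It follows that $(K_n)$ is a stratification of the dual of $L$. So $L$ embeds into the dual of $\LL_{26}$.

Suppose that $\varphi$ embeds $L$ into $\II_k$. Choose $N$ with $\varphi(U_0)^{(N)}\neq\varphi(U_1)^{(N)}$. There is a largest $n$ such that $\varphi(U_{n-1})^{(N)}\neq\varphi(U_n)^{(N)}$. The closed sets $\xi=U_{n-1}\cup\{a_{n+1}\}$ and $\eta=U_{n-1}\cup\{b_{n+1}\}$ lie in $U_{n+1}$, and they meet $U_n$ in $U_{n-1}$. Hence $\varphi(\xi)$ and $\varphi(\eta)$ have the same $N$-ary part as $\varphi(U_{n-1})$. By Lemma~\ref{lemma fibre}, so does their join. This contradicts $\xi\vee\eta\supseteq U_n$.
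\end{proof}

\section{Concluding remarks\label{sect concluding}}

Theorem~\ref{thm main} leaves the range $3\leq k\leq25$ undecided. We have not tried to minimize the number of letters, and some of them can probably be saved. Reaching three letters seems to require a new idea, since our steps must see the state and the tag of an argument together with its part of an address. The main remaining question is therefore whether every $\LL_k$ embeds into $\LL_3$.

It would also be interesting to characterize the \emph{intervals} of the lattices $\LL_k$. All of them are stratified, but our construction does not control the clones that lie between $\C_0$ and $\C$ and are not of the form $\C_{\xi}$. In particular, we do not know whether there is a single $k$ such that every clone lattice over a finite set is isomorphic to an interval of $\LL_k$.

\end{document}
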